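# Completely positive mean dimension is complete coanalytic for minimal actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Ramos and Gutman proved that the subshifts of $[0,1]^G$ with completely positive mean dimension form a complete coanalytic set. We prove, for every countably infinite sofic group $G$, that this remains true among minimal subshifts, even those that are mixing of all orders and have uniformly positive entropy. We also show that their sufficient condition in terms of mean dimension pairs is not necessary, which answers their question. The necessary and sufficient condition is a transfinite iteration of theirs, and every nonzero countable length occurs for a minimal subshift. Finally, we construct minimal subshifts with uniformly positive mean dimension, which answers a question of García-Ramos and Li.

## 1. Introduction

### Definitions

Throughout, $G$ is a countably infinite sofic group with identity $e$, and $\Sigma=(\sigma_i\colon G\to \operatorname{Sym}(d_i))$ is a sofic approximation. Actions are continuous actions on nonempty compact metrizable spaces. The shift is $(gx)_h=x_{g^{-1}h}$. Let $\mathcal S$ be the space of *subshifts* (nonempty closed invariant subsets) of $[0,1]^G$, with the Hausdorff topology.

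For an action $Q$, a finite $F\subset G$, $\delta>0$ and $\sigma\colon G\to\operatorname{Sym}(d)$, let $\operatorname{Map}(F,\delta,\sigma)$ be the set of $\varphi\in Q^d$ with
$$\frac1d\sum_{v}\operatorname{dist}\big(g\varphi(v),\varphi(\sigma(g)v)\big)^2\le\delta^2\qquad(g\in F).$$
For a finite open cover $\mathcal U$, let $\mathcal D(\mathcal U)$ be the least order (multiplicity minus one) of a finite open refinement. Following Li [Li], put
$$\operatorname{mdim}_\Sigma(\mathcal U)=\inf_{F,\delta}\limsup_{i}\frac1{d_i}\mathcal D\big(\mathcal U^{d_i}|_{\operatorname{Map}(F,\delta,\sigma_i)}\big),\qquad \operatorname{mdim}_\Sigma(Q)=\sup_{\mathcal U}\operatorname{mdim}_\Sigma(\mathcal U).$$
An empty $\operatorname{Map}$ contributes $-\infty$. The entropy $h_\Sigma(\mathcal U)$ is defined in the same way, with $\mathcal D$ replaced by the logarithm of the least size of a subcover.

An action has *completely positive mean dimension* (CPMD) if every nontrivial factor has positive mean dimension. It has *uniformly positive mean dimension* (UPMD) if every cover by two non-dense open sets has positive mean dimension. *Uniformly positive entropy* (UPE) is defined likewise.

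Distinct points $x^0,x^1$ form a *mean dimension pair* if $\operatorname{mdim}_\Sigma(\{U_0,U_1\})>0$ for every open cover with $x^j\notin\overline{U_j}$. Let $P(Q)$ be the set of mean dimension pairs together with the diagonal $\Delta$. We use the following facts from [GG, §4 and §6].

* **(G1)** $\operatorname{mdim}_\Sigma(Q)>0$ if and only if $P(Q)\ne\Delta$.
* **(G2)** $P(Q)$ is closed.
* **(G3)** A factor map $Q\to Q'$ sends $P(Q)$ into $P(Q')$.
* **(G4)** The CPMD subshifts form a coanalytic subset of $\mathcal S$.

### Previous results

García-Ramos and Gutman [GG] proved that the CPMD subshifts form a *complete* coanalytic set. Every subshift in their reduction contains an interval of fixed points. Those without CPMD factor onto the trivial action on an interval, so they are not transitive and they have a nontrivial zero entropy factor.

They also proved that $X$ has CPMD if the closed invariant equivalence relation generated by its mean dimension pairs is $X\times X$. They asked whether the converse can fail [GG, end of §4].

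Lindenstrauss [L95] constructed a minimal $\mathbb Z$-action with CPMD (see [LW]). Full shifts over path-connected alphabets have UPMD [Li, GG]. Barak and Lindenstrauss [BL] recently gave further CPMD and UPMD systems, all of which have a fixed point. Barak [B] proved that mean dimension pairs are entropy pairs, so UPMD implies UPE. García-Ramos and Li [GL, Question 4.48] asked whether a given amenable group has a nontrivial minimal action with UPMD.

### New results

An action is *mixing of all orders* if for all nonempty open $O_1,\dots,O_k$ there is a finite $F\subset G$ such that $\bigcap_i g_iO_i\neq\emptyset$ whenever the sets $g_iF$ are pairwise disjoint. It is *topologically free* if no $g\ne e$ fixes a nonempty open set pointwise.

**Theorem A.** *The minimal CPMD subshifts form a complete coanalytic subset of $\mathcal S$. Moreover, there is a compact set $\mathcal K\subset\mathcal S$ whose CPMD members form a complete coanalytic set, and all of whose members are minimal, topologically free, mixing of all orders and UPE.*

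So the complexity of CPMD persists under strong recurrence, and it persists when every pair of distinct points is an entropy pair.

For an action $X$, define closed invariant equivalence relations $R_\alpha$, with quotient maps $\pi_\alpha\colon X\to X/R_\alpha$, as follows. Put $R_0=\Delta$. For an ordinal $\alpha>0$, let $R_\alpha$ be the smallest such relation containing
$$(\pi_\beta\times\pi_\beta)^{-1}P(X/R_\beta)\quad\text{for all }\beta<\alpha .$$
The *height* $\operatorname{ht}(X)$ is the least $\alpha$ with $R_{\alpha+1}=R_\alpha$. The sufficient condition of [GG] says that $R_1=X\times X$.

**Theorem B.**

1. *The height is countable, and $X$ has CPMD if and only if $R_{\operatorname{ht}(X)}=X\times X$.*
2. *Every countable ordinal $\alpha\ge1$ is the height of some CPMD member of $\mathcal K$.*

Part 1 follows formally from (G1) and (G3); the content is in part 2. Any $\alpha\ge2$ answers the question of [GG], with a minimal example. For the entropy of $\mathbb Z$-actions the analogous process stops after one step [BlL]. The entropy hierarchy of [BG] measures something different, namely the number of closure operations needed within that one step.

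**Theorem C.** *There is a nontrivial minimal subshift of $[0,1]^G$ that has UPMD for every $\Sigma$. If $G$ is amenable, it also has UPMD in the classical sense, defined by Følner sets.*

This answers [GL, Question 4.48] for all countably infinite amenable groups. To my knowledge, Theorems A and B(2) are new even for $G=\mathbb Z$.

All three theorems come from one family. The *dyadic intervals of level $n$* are the open intervals $(j2^{-n},(j+1)2^{-n})\subset[0,1]$. Let $\mathcal I$ be the set of dyadic intervals of level at least $1$. For $\mathcal N\subset\mathcal I$, let $L(\mathcal N)$ be the set of points lying in infinitely many members of $\mathcal N$.

**Theorem D.** *There is a continuous map $\mathcal N\mapsto X_{\mathcal N}$ from $2^{\mathcal I}$ to $\mathcal S$, independent of $\Sigma$, such that:*

1. *$X_{\mathcal N}$ is nontrivial, minimal, topologically free, mixing of all orders and UPE;*
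2. *if $\mathcal N$ is finite, then $X_{\mathcal N}$ has UPMD, also in the classical sense when $G$ is amenable;*
3. *$X_{\mathcal N}$ has CPMD if and only if $L(\mathcal N)$ is countable.*

### Method and credits

We force visits to the intervals of $\mathcal N$ to be sparse, and we force larger and larger patterns to recur. The main point is that both constraints preserve the ability to join configurations by moving one coordinate at a time.

Inserting patterns along maximal separated sets is a known route to minimality; see [W, FT, FSZ]. The estimates of §2 adapt the cube and small-boundary arguments of [LW, Li]. The use of Hurewicz's theorem and of Cantor functions follows [DG, GG].

## 2. Two estimates

**Lemma 2.1.** *Let $Q$ be an action, $\phi\colon Q\to\mathbb R$ continuous, $a<c<b$, and $F\subset G$ finite and nonempty. If the sets $g\phi^{-1}(c)$, $g\in F$, are pairwise disjoint, then the cover $\mathcal U=\{\{\phi>a\},\{\phi<b\}\}$ satisfies $\operatorname{mdim}_\Sigma(\mathcal U)\le1/|F|$.*

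*Proof.* By compactness, choose $\eta>0$ such that $[c-\eta,c+\eta]\subset(a,b)$ and the $F$-translates of $\{|\phi-c|\le2\eta\}$ are disjoint. Let $\chi\colon Q\to[0,1]$ be continuous, equal to $1$ where $|\phi-c|\le\eta$ and to $0$ where $|\phi-c|\ge2\eta$. Then $\sum_{g\in F}\chi\circ g^{-1}\le1$.

Let $\varepsilon>0$. For small $\delta$, every $\varphi\in\operatorname{Map}(F^{-1},\delta,\sigma)$ and $g\in F$ satisfy
$$\sum_v\chi(\varphi(v))=\sum_v\chi(\varphi(\sigma(g^{-1})v))\le\sum_v\chi(g^{-1}\varphi(v))+\varepsilon d .$$
Averaging over $g$ shows that at most $k=\lfloor(1/|F|+\varepsilon)d\rfloor$ indices $v$ have $|\phi(\varphi(v))-c|\le\eta$.

Truncate each $\phi(\varphi(v))$ to $[c-\eta,c+\eta]$. This maps $\operatorname{Map}(F^{-1},\delta,\sigma)$ continuously into the $k$-skeleton of $[c-\eta,c+\eta]^d$. The cover of this skeleton by products of $[c-\eta,c+\eta)$ and $(c-\eta,c+\eta]$ has an open refinement of order at most $k$. Its pullback refines $\mathcal U^d$. ∎

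Let $\Xi=[0,1]^{\{0,1,2,\dots\}}$ with product Lebesgue measure, and let $(\Omega,\mu)$ be the Bernoulli shift $\Xi^G$. Thus $\omega\in\Omega$ consists of independent *layers* $0,1,2,\dots$, each an i.i.d. labelling of $G$. All random objects below are defined on invariant conull Borel subsets of $\Omega$.

**Lemma 2.2.** *Let $\Theta$ be $[0,1]$ or $\{0,1\}$, and let $\mathcal U=\{U_0,U_1\}$ be an open cover of an action $Q$. Let $\Psi_\omega\colon\Theta^G\to Q$ be continuous maps such that $\Psi_\omega(u)$ is Borel in $\omega$ and $\Psi_{g\omega}(gu)=g\Psi_\omega(u)$. Suppose that for $\omega$ in a Borel set $\mathcal E$,*
$$u_e=j\ \Longrightarrow\ \Psi_\omega(u)\notin U_j\qquad(j=0,1).$$
*If $\Theta=\{0,1\}$, then $h_\Sigma(\mathcal U)\ge\mu(\mathcal E)\log2$. If $\Theta=[0,1]$, then $\operatorname{mdim}_\Sigma(\mathcal U)\ge\mu(\mathcal E)$, and also $\mathcal D(\bigvee_{g\in F}g^{-1}\mathcal U)\ge\mu(\mathcal E)|F|$ for every finite $F\subset G$.*

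*Proof.* Write $\sigma=\sigma_i$ and $d=d_i$. For a $d$-tuple $w$ and an index $v$, define a configuration $w^v$ on $G$ by $(w^v)_h=w_{\sigma(h^{-1})v}$. Given $g\in G$ and a finite subset of $G$, the configurations $gw^v$ and $w^{\sigma(g)v}$ agree on that subset for all $v$ outside a set of size $o(d)$. This exceptional set does not depend on $w$. Also $\sigma(e)v=v$ for all but $o(d)$ indices.

If $\xi\in\Xi^d$ has i.i.d. entries, the empirical distribution of the points $\xi^v$ converges to $\mu$ in probability. Indeed, for a continuous function of finitely many coordinates, the empirical average has the correct limiting mean and has variance $O(1/d)$. Fix one $\xi$ for each $i$ so that the empirical distributions converge to $\mu$.

Fix $F$ and $\delta$, and take $\varepsilon\in(0,1)$ with $\varepsilon^2+3\varepsilon(\operatorname{diam}Q)^2\le\delta^2$. The map
$$\omega\mapsto(\Psi_\omega,1_{\mathcal E}(\omega))\in C(\Theta^G,Q)\times\{0,1\}$$
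is Borel. By Lusin's theorem it is continuous on a compact set $\Omega_1$ so large that $\Omega_2=\Omega_1\cap\bigcap_{g\in F}g^{-1}\Omega_1$ has measure greater than $1-\varepsilon$. Let $\omega_v$ be a point of $\Omega_2$ nearest to $\xi^v$, and put
$$\varphi_u(v)=\Psi_{\omega_v}(u^v)\qquad(u\in\Theta^d).$$

For any $\eta>0$ and all large $i$, the portmanteau theorem gives $\operatorname{dist}(\omega_v,\xi^v)<\eta$ for all but $\varepsilon d$ indices. Let $g\in F$. If $\eta$ is small and $i$ is large, then for all but $3\varepsilon d$ indices the points
$$(g\omega_v,\,gu^v)\quad\text{and}\quad(\omega_{\sigma(g)v},\,u^{\sigma(g)v})$$
of $\Omega_1\times\Theta^G$ are as close as we wish, uniformly in $u$. Since $\Psi$ is uniformly continuous on this compact set, $g\varphi_u(v)$ and $\varphi_u(\sigma(g)v)$ are then within $\varepsilon$. Hence, for large $i$, every $\varphi_u$ lies in $\operatorname{Map}(F,\delta,\sigma)$.

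The sets $\Omega_2\cap\mathcal E$ and $\Omega_2\setminus\mathcal E$ are compact and disjoint. So $\omega_v\in\mathcal E$ whenever $\xi^v$ is close enough to the first of them. Therefore, for large $i$, the set
$$A=\{v:\omega_v\in\mathcal E,\ \sigma(e)v=v\}$$
has at least $(\mu(\mathcal E)-2\varepsilon)d$ elements.

Restrict the continuous map $u\mapsto\varphi_u$ to the cube $\Theta^A$ of tuples vanishing off $A$. No preimage of a member of $\mathcal U^d$ meets two opposite faces. If $\Theta=\{0,1\}$, at least $2^{|A|}$ members are therefore needed to cover $\operatorname{Map}(F,\delta,\sigma)$. If $\Theta=[0,1]$, Lebesgue's covering theorem [LW, Lemma 3.2] shows that every refinement has order at least $|A|$. Letting $\varepsilon\to0$ gives both sofic bounds.

For the last assertion, choose $\omega$ such that at least $\mu(\mathcal E)|F|$ elements $g\in F$ have $g\omega\in\mathcal E$. For these $g$, the condition $u_{g^{-1}}=j$ implies $\Psi_\omega(u)\notin g^{-1}U_j$. Apply Lebesgue's theorem again. ∎

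## 3. Flexible subshifts

In this section $n\ge0$ is fixed. Translates are left translates. We often use the fact that a translate of $F$ meeting $A$ lies in $AF^{-1}F$.

Let $V_n=2^{-n}\mathbb Z\cap[0,1]$. A *vertex* is a point of $V_n^G$. For $a\in V_n$ put $c_n(a)=\{a\}$. For other $a\in[0,1]$, let $c_n(a)$ be the closure of the level-$n$ dyadic interval containing $a$. To *round $x$ on $B\subset G$* is to round each $x_g$, $g\in B$, down to $V_n$. Write $\lfloor x\rfloor_n$ for the rounding on all of $G$.

A *move* in a subshift $Y$ at the site $h$ is a pair $(x,y)$ of points that agree off $h$, such that the whole segment between them lies in $Y$. An *$A$-path* is a concatenation of finitely many such segments with sites in $A$. Write $x\sim_Ay$ if an $A$-path joins $x$ to $y$. A path is an *edge path* if the endpoints of all its segments are vertices.

**Definition 3.1.** A subshift $Y$ is *$n$-flexible* if it satisfies:

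* **(F1)** $Y$ has a *window*: a nonempty finite $W\subset G$ such that $x\in Y$ whenever, on each translate of $W$, $x$ agrees with some point of $Y$.
* **(F2)** If $x\in Y$, then $\prod_g c_n(x_g)\subset Y$.

In addition, for every finite $A\subset G$ there must be a finite $A^+\supset A$ such that, for all $x,y\in Y$:

* **(F3)** Some $z\in Y$ agrees with $y$ on $A$ and with $x$ off $A^+$.
* **(F4)** If $x=y$ off $A$, then $x\sim_{A^+}y$.

By invariance, $gA^+$ serves for $gA$. Since $c_{n+1}(a)\subset c_n(a)$, an $n$-flexible subshift is $(n+1)$-flexible.

Condition (F2) has three consequences. Rounding on any set $B$ preserves $Y$. For finite $B$, a point is joined to its rounding by a $B$-path. Finally, rounding takes moves to moves, because for $a\le b$ the interval between their roundings lies in $c_n(a)\cup[a,b]$.

Applying (F3), then (F4), and then rounding, we obtain:

**(★)** For $x,y\in Y$ there is an $A^{++}$-path from $x$ to a point that equals $\lfloor y\rfloor_n$ on $A$ and is $V_n$-valued on $A^{++}$. If $x$ is a vertex, this can be taken to be an edge path.

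### Making visits sparse

**Lemma 3.2.** *Let $Y$ be $n$-flexible, $N$ a union of dyadic intervals of level $n$, and $F\subset G$ finite and nonempty. Let $Y'$ consist of those $x\in Y$ for which each translate of $F$ contains at most one site $h$ with $x_h\in N$. Then $Y'$ is $n$-flexible.*

*Proof.* The set $Y'$ is closed and invariant, and it contains every vertex of $Y$. It has window $W\cup F$. It satisfies (F2) because $a\notin N$ implies $c_n(a)\cap N=\emptyset$.

Given $A$, take $A^+$ for $Y$ and put $B=A^+F^{-1}F$. No translate of $F$ meets both $A^+$ and $G\setminus B$. We show that $B$ serves for $A$ in $Y'$. Let $x,y\in Y'$.

For (F3), take $z\in Y$ as in (F3) and round it on $B\setminus A$. The sites with values in $N$ now lie in $A$, where the configuration equals $y$, or outside $B$, where it equals $x$. So it belongs to $Y'$.

For (F4), take an $A^+$-path in $Y$ from $x$ to $y$, and round the endpoints of all its segments on $B$. Each point of the new path equals $x$ off $B$. Inside $B$ it has at most one site with value in $N$, and that site lies in $A^+$. So the new path lies in $Y'$. By (F2) for $Y'$, its ends are joined to $x$ and $y$ by $B$-paths in $Y'$. ∎

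### Making a pattern recur

Let $Y$ be $n$-flexible, let $E\ni e$ be finite, and let $p\in V_n^E$ be the restriction of a point of $Y$. An *occurrence* of $p$ in $x$ is a set $gE$ with $(g^{-1}x)|_E=p$. A set $T\subset G$ is *$M$-separated* if the sets $tM$, $t\in T$, are pairwise disjoint. An *$M$-net* is a maximal $M$-separated set.

Choose a window $W\supset E$, and put
$$C=E^{++},\qquad D=CW^{-1}W.$$
For each pattern $w\in Y|_D$, choose a point of $Y$ extending $w$. Using (★), choose a $C$-path $\gamma_w$ from that point to a point that equals $p$ on $E$ and is $V_n$-valued on $C$.

Let $T$ be $D$-separated and let $x\in Y$. For each $t\in T$, run the path $t\gamma_w$ in the coordinates $tC$, where $w=(t^{-1}x)|_D$. However far each of these paths is run, the configuration stays in $Y$. Indeed, a translate of $W$ either misses $TC$ or lies in a single $tD$, so (F1) applies.

Let $\iota_T(x)\in Y$ be the result of running all the paths to the end. It satisfies $(t^{-1}\iota_T(x))|_E=p$ for every $t\in T$.

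We also need a version that never destroys an occurrence. Put
$$r_T(x)=\iota_{T'}(x),\qquad T'=\{t\in T: tD\text{ contains no occurrence of }p\text{ in }x\}.$$
An occurrence meeting $tC$ lies in $tD$, so no occurrence in $x$ meets $T'C$. Both $\iota$ and $r$ commute with simultaneous translation of $T$ and $x$, and the following hold.

* **(R1)** $r_T(x)=x$ off $TD$. For $t\in T$, the pattern $r_T(x)|_{tD}$ depends only on $x|_{tD}$. Every changed coordinate receives a value in $V_n$.
* **(R2)** $r_T(x)$ retains every occurrence in $x$ and has an occurrence inside each $tD$, $t\in T$. If $T$ is finite, some $TD$-path in $Y$ from $x$ to $r_T(x)$ retains all occurrences in $x$ throughout.

**Lemma 3.3.** *For every finite $M\supset D$ there is a finite $K\subset G$ such that*
$$Y'=\{x\in Y:\text{every translate of }K\text{ contains an occurrence of }p\text{ in }x\}$$
*is $n$-flexible and contains $r_T(Y)$ for every $M$-net $T$.*

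*Proof.* The operation $A\mapsto A^+$ always refers to $Y$. Put $H=(D^{-1}D)^+$. Since $G$ is infinite, we can choose a finite $K$ containing $|H|+1$ disjoint translates of $MM^{-1}D$. By maximality, an $M$-net $T$ meets every translate of $MM^{-1}$. Hence
$$\text{every translate of }K\text{ contains more than }|H|\text{ of the disjoint sets }tD,\ t\in T.\tag{3.1}$$
By (R2), $r_T(Y)\subset Y'$. Thus $Y'$ is a subshift, with window $W\cup K$. It satisfies (F2) because $p$ is $V_n$-valued.

Fix an $M$-net $T_*$, a finite set $A$, and $x,y\in Y'$.

*(F3).* Put $A_1=AK^{-1}K$ and $A_2=A_1^+K^{-1}K$. Take $z\in Y$ equal to $y$ on $A_1$ and to $x$ off $A_1^+$. Let
$$T=\{t\in T_*:tD\subset A_2\setminus A\}.$$
Then $r_T(z)$ equals $y$ on $A$ and $x$ off $A_2$.

Consider a translate $gK$. If it meets $A$, then $z=y$ on it. If it misses $A_1^+$, then $z=x$ on it. In both cases it contains an occurrence in $z$, and $r_T$ retains this occurrence. In the remaining case $gK\subset A_2\setminus A$, so by (3.1) it contains $tD$ for some $t\in T$. Hence $r_T(z)\in Y'$.

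*(F4).* Suppose $x=y$ off $A$. Choose successive moves $x=z^0,z^1,\dots,z^k=y$ in $Y$, at sites $h_1,\dots,h_k\in A^+$. Put
$$B=A^+H,\qquad T=\{t\in T_*:tD\subset BK^{-1}K\}.$$
The set $T$ is finite. By (R2), $x\sim_{TD}r_T(x)$ and $y\sim_{TD}r_T(y)$ within $Y'$.

By (R1), $r_T(z^{j-1})$ and $r_T(z^j)$ agree off $h_jD^{-1}D$. They are therefore joined by an $h_jH$-path in $Y$. We check that every point $w$ of this path lies in $Y'$. Note that $w=r_T(z^j)$ off $h_jH$, and $h_jH\subset B$.

* If $gK$ misses $B$, then $z^j=x$ on $gK$. So $z^j$ has an occurrence in $gK$, which survives in $r_T(z^j)$ and in $w$.
* If $gK$ meets $B$, then $gK\subset BK^{-1}K$. By (3.1) it contains some $tD$, $t\in T$, that misses $h_jH$. The occurrence of $p$ in $r_T(z^j)$ inside $tD$ survives in $w$.

Thus $x\sim_{BK^{-1}K}y$ within $Y'$. The finite set $A_2\cup BK^{-1}K$ therefore serves for $A$ in $Y'$. ∎

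## 4. The subshifts $X_{\mathcal N}$

### Construction

Fix finite sets $e\in F_1\subset F_2\subset\cdots$ with union $G$. Call $x$ and $y$ *$n$-close* if $|x_g-y_g|\le2^{-n}$ for all $g\in F_n$. Given $\mathcal N\subset\mathcal I$, let $N_n$ be the union of its members of level $n$.

Start with the $0$-flexible subshift $Y_0=[0,1]^G$ and with $S_0=\{e\}$. Given an $(n-1)$-flexible $Y_{n-1}$ and a finite set $S_{n-1}$, proceed as follows.

1. Apply Lemma 3.2 to $Y_{n-1}$, $N_n$ and $F_n$. This gives an $n$-flexible subshift $Y_n'$.
2. Choose a $V_n$-valued finite pattern $p_n$ of $Y_n'$, with $e$ in its domain, that contains a translate of every $V_n$-valued pattern in $Y_n'|_{F_n}$. It exists: apply (F3) successively on finitely many disjoint translates of $F_n^+$, and round. Let $D_n$ and $r^{(n)}_T$ be the set $D$ and the maps $r_T$ associated with $Y'_n$ and $p_n$.
3. Choose a finite $M_n\supset D_n$ with $|M_n|\ge2^{n+1}|D_n||S_{n-1}|$. Lemma 3.3 gives an $n$-flexible subshift $Y_n\subset Y_n'$.
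4. Put $S_n=S_{n-1}\cup F_n^{++}$, where $F_n^{++}$ is computed in $Y_n$.

Make the choices at stage $n$ depend only on $N_1,\dots,N_n$. Define
$$X=X_{\mathcal N}=\bigcap_nY_n .$$
This is a subshift. By step 1,
$$\text{every }x\in X\text{ has at most one site }h\in F_n\text{ with }x_h\in N_n.\tag{4.1}$$

If $x,y\in Y_n$, then $p_n$ occurs in $x$ and contains a translate of $\lfloor y\rfloor_n|_{F_n}$. So some translate of $x$ is $n$-close to $y$. It follows that **$X$ is minimal**.

If $\mathcal N$ and $\mathcal N'$ agree through level $n$, they give the same $Y_n$. By the same observation, each point of $X_{\mathcal N}$ is $n$-close to a point of $X_{\mathcal N'}$, and conversely. So **$\mathcal N\mapsto X_{\mathcal N}$ is continuous**.

### Passing from $Y_n$ to $X$

For each finite $M\ni e$, one layer of $\omega$ determines an $M$-net $T(\omega)$ in a Borel way, with $T(g\omega)=gT(\omega)$. This is the standard greedy construction. Join distinct $g,h$ if $gM\cap hM\ne\emptyset$, and put $g$ in $T$ exactly when no neighbour with a smaller label is in $T$.

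This graph has bounded degree, and the labels decrease along a given simple path with $k$ vertices with probability $1/k!$. So almost surely there is no infinite decreasing path, and the recursion is well founded. Moreover,
$$0<\mu(e\in T)\le1/|M|.$$
The first inequality holds because $T\neq\emptyset$. The second holds because the events $\{h^{-1}\in T\}$, $h\in M$, are disjoint and equally likely.

For $m\ge1$, let $T_m$ be the $M_m$-net obtained from layer $m$. Put $Z_n=\bigcup_{m>n}T_mD_m$. Since $\mu(g\in T_mD_m)\le|D_m|/|M_m|$, step 3 gives
$$\mu(Z_n\cap gS_n\ne\emptyset)\le2^{-n-1}\qquad(g\in G,\ n\ge0).\tag{4.2}$$

Let $Y_n^\circ$ be the set of $x\in Y_n$ that have, for each $m>n$, at most one coordinate in $N_m$. It contains all $V_n$-valued points of $Y_n$.

**Lemma 4.1.** *For almost every $\omega$ and every $n\geq 0$ there is a map $\rho_n^\omega\colon Y_n^\circ\to X$ such that $\rho_n^\omega(x)=x$ off $Z_n$, and $\rho_n^\omega(x)|_{Z_n}$ depends only on $x|_{Z_n}$. Moreover, $\rho_n^{g\omega}(gx)=g\rho_n^\omega(x)$.*

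*Proof.* We have $Y_{m-1}^\circ\subset Y_m'$, so $r^{(m)}_{T_m}$ maps $Y_{m-1}^\circ$ into $Y_m$. It writes only values in $V_m$, which lie in no $N_k$ with $k>m$. Hence it maps $Y_{m-1}^\circ$ into $Y_m^\circ$. By Borel–Cantelli, almost surely each site lies in only finitely many of the sets $T_mD_m$. Therefore
$$\rho_n^\omega(x)=\lim_{m\to\infty}r^{(m)}_{T_m}\circ\cdots\circ r^{(n+1)}_{T_{n+1}}(x)$$
exists and lies in $X$. The stated properties follow from (R1) and equivariance. ∎

The next lemma places independently adjustable copies of a path at positive density.

**Lemma 4.2.** *Let $n\ge1$. Let $\gamma\colon[0,1]\to Y_n$ be a piecewise linear parametrization of an edge path (for $V_n$) with sites in $S_n$. Put*
$$\Lambda=\Big\{s\in[0,1]:\text{no coordinate of }\gamma(s)\text{ lies in }\bigcup_{m>n}N_m\Big\},$$
*a closed set containing $0$ and $1$.*

*There are Borel equivariant assignments of an $S_n$-separated set $T(\omega)$ and a point $z(\omega)\in X$, with $\mu(e\in T)>0$, that have the following property. For $u\in[0,1]^G$, define $\Phi_\omega(u)$ by*
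$$\Phi_\omega(u)_{th}=\gamma(u_t)_h\quad(t\in T,\ h\in S_n),\qquad\Phi_\omega(u)=z(\omega)\text{ off }TS_n .$$
*Then $\Phi_\omega(u)\in X$ whenever at most one coordinate of $u$ lies outside $\Lambda$.*

Note that $\Phi_\omega(u)$ is continuous in $u$ and Borel in $\omega$, and $\Phi_{g\omega}(gu)=g\Phi_\omega(u)$.

*Proof.* Let $W$ be a window for $Y_n$, and put $E=S_nW^{-1}W$. Let $D\supset E$ and $\iota$ be associated with $Y_n$ and the pattern $\gamma(0)|_E$. Let $T_0$ be the $D$-net obtained from layer $0$. Starting from the zero configuration, put
$$b=\iota_{T_0}\circ r^{(n)}_{T_n}\circ\cdots\circ r^{(1)}_{T_1}(\mathbf 0).$$
This is a vertex of $Y_n$. Define
$$z=\rho_n^\omega(b),\qquad T=\{t\in T_0:tS_n\cap Z_n=\emptyset\}.$$
Each coordinate of $z$ is a limit of functions of finitely many of the events $\{g\in T_m\}$, so $z$ is Borel. Since $T_0$ and $Z_n$ are independent, (4.2) gives $\mu(e\in T)>0$.

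Let $b^u$ be obtained from $b$ by writing $t\gamma(u_t)$ on $tS_n$ for each $t\in T$. The path $\gamma$ is constant off $S_n$, so $b^u=t\gamma(u_t)$ on all of $tE$. A translate of $W$ either lies in one such $tE$ or misses $TS_n$. Hence $b^u\in Y_n$.

Each $\gamma(s)$ has at most one coordinate outside $V_n$. So if at most one coordinate of $u$ lies outside $\Lambda$, then $b^u\in Y_n^\circ$. Since $b^u=b$ on $Z_n$, Lemma 4.1 gives $\Phi_\omega(u)=\rho_n^\omega(b^u)\in X$. ∎

### Proof of Theorem D(1), D(2) and Theorem C

*Nontriviality.* Let $s1_e$ be the configuration with value $s$ at $e$ and $0$ elsewhere. It lies in $Y_0^\circ$. By (4.2) we can choose $\omega$ with $e\notin Z_0$. The segment $s\mapsto\rho_0^\omega(s1_e)$ shows that
$$X\text{ contains a move }(x,y)\text{ at }e\text{ with }x_e=0,\ y_e=1.\tag{4.3}$$

*Topological freeness.* Let $O\subset X$ be nonempty and open. By minimality, we can translate and shorten the move (4.3) to get two points of $O$ that differ at exactly one site $h$. If $g$ fixes both points, then $gh=h$, so $g=e$.

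*Mixing.* Let $x^i\in O_i$ for $1\le i\le k$, with $O_i\subset X$ open. Choose $n$ such that $k<2^{n+1}$ and every point of $X$ that is $n$-close to $x^i$ lies in $O_i$. Suppose the sets $g_iS_n$ are pairwise disjoint. Repeated use of (F3), followed by rounding, gives a vertex $y\in Y_n$ with $g_i^{-1}y=\lfloor x^i\rfloor_n$ on $F_n$ for all $i$. By (4.2), for some $\omega$ the set $Z_n$ misses every $g_iS_n$. Then $\rho_n^\omega(y)\in\bigcap_ig_iO_i$.

*UPE and UPMD.* Let $x^0,x^1\in X$ and $n\ge1$. By (★), there is an edge path $\gamma$ in $Y_n$, with sites in $S_n$, such that $\gamma(j)=\lfloor x^j\rfloor_n$ on $F_n$ for $j=0,1$. Apply Lemma 4.2. When $e\in T$ and $u_e=j$, the point $\Phi_\omega(u)$ is $n$-close to $x^j$.

Given an open cover $\{U_0,U_1\}$ of $X$ by non-dense sets, choose $x^j\notin\overline{U_j}$. Take $n$ so large that no point of $U_j$ is $n$-close to $x^j$. Apply Lemma 2.2 to the restriction of $\Phi_\omega$ to $\{0,1\}^G$, with $\mathcal E=\{e\in T\}$. This gives UPE.

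If $\mathcal N$ is finite, take $n$ also above the levels of all its members. Then $\Lambda=[0,1]$, and Lemma 2.2 with $\Theta=[0,1]$ gives UPMD in both senses. Theorem C follows by taking $\mathcal N=\emptyset$. ∎

With $\gamma$ as in the last argument and $e\in T$, the map $s\mapsto\Phi_\omega(s1_e)$ is an $S_n$-path in $X$. Its ends are $n$-close to $x^0$ and $x^1$. So, for every $\mathcal N$,
$$\text{the pairs joined by finitely many moves in }X\text{ are dense in }X\times X.\tag{4.4}$$

## 5. Factors of $X_{\mathcal N}$

Let $\pi\colon X\to Q$ be a factor map, where $X=X_{\mathcal N}$. Say that $\pi$ *collapses* an open interval $I\subset(0,1)$ if $\pi x=\pi y$ for every move $(x,y)$ in $X$, at any site $h$, with $x_h,y_h\in\overline I$. By (4.4),
$$\text{if }\pi\text{ collapses }(0,1),\text{ then }Q\text{ is a point.}\tag{5.1}$$

The first lemma produces mean dimension pairs in $Q$. They need not come from mean dimension pairs in $X$.

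**Lemma 5.1.** *Suppose $\pi$ collapses all but finitely many of the members of $\mathcal N$ contained in an open interval $I$. Then $(\pi x^0,\pi x^1)\in P(Q)$ for every move $(x^0,x^1)$ in $X$ at a site $h$ with $x^0_h,x^1_h\in\overline I$.*

*Proof.* By (G2), we may shorten the move and assume that $x_h^0$ and $x_h^1$ are dyadic rationals in $I$. Assume $\pi x^0\ne\pi x^1$, and let $\{U_0,U_1\}$ be an open cover of $Q$ with $\pi x^j\notin\overline{U_j}$. Choose $n$ so large that:

* $h\in F_n$ and $x_h^0,x_h^1\in V_n$;
* $\pi$ collapses every member of $\mathcal N$ of level greater than $n$ contained in $I$;
* $\pi y\notin U_j$ whenever $y\in X$ is $n$-close to $x^j$.

Apply Lemma 4.2 to the segment $\gamma$ from $\lfloor x^0\rfloor_n$ to $\lfloor x^1\rfloor_n$, parametrized affinely. It lies in $Y_n$ because rounding preserves moves.

Call the components of $[0,1]\setminus\Lambda$ *gaps*. Any two dyadic intervals are nested or disjoint. So $s\mapsto\gamma(s)_h$ maps each gap onto a member of $\mathcal N$ that has level greater than $n$ and lies in $I$. This member is collapsed by $\pi$.

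Let $u\in\Lambda^G$, and move one coordinate $u_t$ from one endpoint of a gap to the other. By Lemma 4.2, $\Phi_\omega(u)$ stays in $X$ throughout. It either stays fixed or performs a move across a collapsed interval. So $\pi\Phi_\omega(u)$ does not change. By continuity,
$$\pi\Phi_\omega(u)=\pi\Phi_\omega(u')\tag{5.2}$$
whenever $u,u'\in\Lambda^G$ and, for every $t$, the numbers $u_t,u'_t$ are equal or are the two endpoints of a gap.

Put $\kappa(s)=\max(\Lambda\cap[0,s])$, and let $\kappa$ act coordinatewise on $[0,1]^G$. Define
$$\Psi_\omega=\pi\circ\Phi_\omega\circ\kappa\colon[0,1]^G\to Q .$$
We claim that $\Psi_\omega$ is continuous. If $s_k\to s$ and $\kappa(s_k)\to\ell$, then $\ell\in\Lambda$, $\ell\le s$, and $(\ell,s)$ misses $\Lambda$. So either $\ell=\kappa(s)$ or $(\ell,\kappa(s))$ is a gap. Now let $u^k\to u$. By (5.2), every limit point $u'$ of $\kappa(u^k)$ satisfies $\pi\Phi_\omega(u')=\Psi_\omega(u)$. The claim follows from compactness of $\Lambda^G$.

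Since $\kappa$ fixes $0$ and $1$, we have $\Psi_\omega(u)\notin U_j$ whenever $e\in T$ and $u_e=j$. Lemma 2.2 gives $\operatorname{mdim}_\Sigma(\{U_0,U_1\})\ge\mu(e\in T)>0$. ∎

The second lemma excludes mean dimension pairs. Call a continuous nondecreasing $f\colon[0,1]\to[0,1]$ *visible through $\pi$* if $x\mapsto f(x_e)$ factors through $\pi$. By equivariance, $x\mapsto f(x_h)$ then factors through $\pi$ for every $h$.

**Lemma 5.2.** *Let $f$ be visible through $\pi$, and let $x,y\in X$ satisfy $f(x_h)<a<b<f(y_h)$. Suppose that for infinitely many $n$ there is $c\in(a,b)$ with $f^{-1}(c)\subset N_n$. Then $(\pi x,\pi y)\notin P(Q)$.*

*Proof.* Define a continuous function $\phi$ on $Q$ by $\phi(\pi z)=f(z_h)$. Let $n$ and $c$ be as in the statement. If $\pi z\in g\phi^{-1}(c)$, then $z_{gh}\in N_n$. So by (4.1), the sets $g\phi^{-1}(c)$, $g\in F_nh^{-1}$, are pairwise disjoint.

By Lemma 2.1, the cover $\{\{\phi>a\},\{\phi<b\}\}$ has mean dimension at most $1/|F_n|$. This holds for infinitely many $n$, so its mean dimension is not positive. Finally, $\pi x\ne\pi y$, $\pi x\notin\overline{\{\phi>a\}}$ and $\pi y\notin\overline{\{\phi<b\}}$. ∎

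### Proof of Theorem D(3)

Suppose $L(\mathcal N)$ is uncountable. It is a $G_\delta$ set, so it contains a Cantor set. Let $\nu$ be a nonatomic probability measure on that Cantor set, and put $f(s)=\nu([0,s])$. Define $\pi(x)=(f(x_g))_{g\in G}$ and $Q=\pi(X)$. By (4.3), $Q$ is nontrivial.

For all but countably many $c\in(0,1)$, the set $f^{-1}(c)$ is a single point. That point lies in the support of $\nu$, and hence in infinitely many $N_n$. Lemma 5.2 and the symmetry of $P(Q)$ give $P(Q)=\Delta$. By (G1), $X$ does not have CPMD.

Conversely, suppose $X$ has a nontrivial factor $\pi\colon X\to Q$ with $\operatorname{mdim}_\Sigma(Q)\le0$. Then $P(Q)=\Delta$. Call an open interval *active* if $\pi$ does not collapse it. We have three facts.

* The interval $(0,1)$ is active, by (5.1).
* Every active interval contains an active member of $\mathcal N$, by Lemma 5.1.
* Every active interval $I$ contains two active intervals whose closures are disjoint and lie in $I$.

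For the third fact, take a move $(x,y)$ with values in $\overline I$ and $\pi x\ne\pi y$. Along its segment, $\operatorname{dist}(\pi(\cdot),\pi x)$ is continuous and nonconstant. By the intermediate value theorem, it is nonconstant on each of two disjoint closed subsegments of the interior.

We can therefore choose active intervals $J_s\in\mathcal N$, indexed by finite binary words, such that $\overline{J_{s0}}$ and $\overline{J_{s1}}$ are disjoint subsets of $J_s$. Each infinite branch gives a point of $L(\mathcal N)$, and distinct branches give distinct points. So $L(\mathcal N)$ is uncountable. ∎

### Proof of Theorem A

Let $\mathcal K=\{X_{\mathcal N}:\mathcal N\subset\mathcal I\}$. By Theorem D it is compact, and its members have the stated properties.

A subshift $X$ is minimal if and only if, for each set $O$ in a countable base of $[0,1]^G$, either $X\cap O=\emptyset$ or $X\subset\bigcup_ggO$. This is a $G_\delta$ condition. By (G4), both sets in Theorem A are coanalytic.

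Hurewicz's theorem [K, Theorem 27.5] says that the countable compact subsets of $2^{\mathbb N}$ form a complete coanalytic subset of its hyperspace. For a compact $C\subset2^{\mathbb N}$, let $\mathcal N(C)$ consist of the dyadic intervals whose binary address is a nonempty prefix of an element of $C$. The map $C\mapsto\mathcal N(C)$ is continuous, because cylinders are clopen.

The set $L(\mathcal N(C))$ consists of the non-dyadic numbers whose binary expansion lies in $C$. It is countable exactly when $C$ is. By Theorem D(3), the continuous map $C\mapsto X_{\mathcal N(C)}$ reduces Hurewicz's set to both sets in Theorem A. ∎

## 6. Heights: proof of Theorem B

### Part 1

The relations $R_\alpha$ are increasing closed subsets of a second countable space, so they stabilize at a countable ordinal. For $\alpha=\operatorname{ht}(X)$ we have $P(X/R_\alpha)=\Delta$. By (G1), $\operatorname{mdim}_\Sigma(X/R_\alpha)\le0$.

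Now let $\psi\colon X\to Q$ be any factor map with $\operatorname{mdim}_\Sigma(Q)\le0$. If $\psi$ factors through $\pi_\beta$, then by (G1) and (G3) the induced map identifies the two points of every pair in $P(X/R_\beta)$. By transfinite induction, $\psi$ factors through every $\pi_\alpha$. Thus $X/R_{\operatorname{ht}(X)}$ is the largest factor of nonpositive mean dimension, and part 1 follows.

### Part 2

For a dyadic interval $I$, possibly $(0,1)$, and a countable ordinal $\alpha$, we define a family $\mathcal N(I,\alpha)$ of proper dyadic subintervals of $I$. Put $\mathcal N(I,0)=\emptyset$.

For $\alpha>0$, choose dyadic intervals $J_q$, indexed by $q\in\mathbb Q\cap(0,1)$, that have pairwise disjoint closures inside $I$ and are arranged in the order of their indices. Also choose ordinals $\alpha_q<\alpha$ such that, for each $\beta<\alpha$, all but finitely many $q$ satisfy $\alpha_q\ge\beta$. Put
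$$\mathcal N(I,\alpha)=\bigcup_q\big(\{J_q\}\cup\mathcal N(J_q,\alpha_q)\big).$$

Say that $I$ has *type $\alpha$* in $\mathcal N$ if the members of $\mathcal N$ properly contained in $I$ are exactly those of $\mathcal N(I,\alpha)$. In that case each $J_q$ has type $\alpha_q$.

**Lemma 6.1.** *Suppose $I$ has type $\alpha$ in $\mathcal N$, and let $X=X_{\mathcal N}$. Then:*

* **(a)** *$\pi_{\alpha+1}$ collapses $I$.*
* **(b)** *Some function $f$ visible through $\pi_\alpha$ equals $0$ on $[0,\inf I]$ and $1$ on $[\sup I,1]$. In particular, $R_\alpha\ne X\times X$ by (4.3).*

*Proof.* We use induction on $\alpha$.

(a) If $\alpha>0$, then $\pi_\alpha$ collapses each $J_q$, because $\alpha_q+1\le\alpha$. So for every $\alpha\geq0$, the map $\pi_\alpha$ collapses all members of $\mathcal N$ properly contained in $I$. By Lemma 5.1, it sends every move with values in $\overline I$ into $P(X/R_\alpha)$. Every such move therefore belongs to $R_{\alpha+1}$.

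(b) For $\alpha=0$, every continuous nondecreasing function is visible. Let $\alpha>0$, and put
$$f(s)=\sup\{q:\inf J_q\le s\},\qquad\sup\emptyset=0 .$$
This function is nondecreasing and equals $q$ on $J_q$. Its range is dense in $[0,1]$, so it is continuous. It has the required values outside $I$.

The relation "$f(x_h)=f(y_h)$ for all $h$" is a closed invariant equivalence relation. We must show that it contains $R_\alpha$. By the definition of $R_\alpha$ and by symmetry, it suffices to prove
$$\beta<\alpha,\quad f(x_h)<f(y_h)\quad\Longrightarrow\quad(\pi_\beta x,\pi_\beta y)\notin P(X/R_\beta).$$

Discard the finitely many indices $q$ with $\alpha_q<\beta$. For each remaining $q$, induction gives a function $f_q$ as in (b) for $J_q$. It is visible through $\pi_{\alpha_q}$, and hence through $\pi_\beta$. Choose positive weights $w_q$ with sum $1$. Then $\tilde f=\sum_qw_qf_q$ is also visible through $\pi_\beta$.

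We have $\tilde f(\inf J_q)<\tilde f(\sup J_q)$. Pick $c_q$ strictly between these two values. Then $\tilde f^{-1}(c_q)\subset J_q$, and $c_q$ is strictly increasing in $q$.

Choose remaining indices $q',q''$ with $f(x_h)<q'<q''<f(y_h)$. Then $x_h\le\inf J_{q'}$ and $y_h\ge\sup J_{q''}$, so
$$\tilde f(x_h)<c_{q'}<c_{q''}<\tilde f(y_h).$$
Infinitely many remaining indices $q$ lie between $q'$ and $q''$. The corresponding intervals $J_q\in\mathcal N$ have unbounded levels. Lemma 5.2, applied to $\tilde f$ with $a=c_{q'}$ and $b=c_{q''}$, gives the required conclusion. ∎

To realize a successor ordinal $\alpha+1$, take $\mathcal N=\mathcal N((0,1),\alpha)$. Lemma 6.1 and (5.1) give
$$R_\alpha\ne X\times X=R_{\alpha+1}.$$
So $X_{\mathcal N}$ has CPMD and height $\alpha+1$.

To realize a countable limit ordinal $\lambda$, choose ordinals $\alpha_k<\lambda$ increasing to $\lambda$. Put $I_k=(2^{-k},2^{-k+1})$ for $k\ge1$, and take $\mathcal N=\bigcup_k\mathcal N(I_k,\alpha_k)$. By Lemma 6.1(b), $R_\beta\neq X\times X$ for all $\beta<\lambda$.

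By Lemma 6.1(a), $\pi_\lambda$ collapses every $I_k$. Subdividing moves and using continuity at the value $0$, we see that $\pi_\lambda$ collapses $(0,1)$. By (5.1), $R_\lambda=X\times X$. So $X_{\mathcal N}$ has CPMD and height $\lambda$. ∎
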